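\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RS}{\mathfrak S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ic}{\mathrm i}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bn}{\boldsymbol m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On best rational approximants to functions with branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A20, 30E10, 41A25, 41A52}
\keywords{best rational approximation, strong asymptotics, sharp constants, uniqueness}

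\begin{abstract}
Let $f(z)$ have finitely many algebro-logarithmic branch points in general position in the unit disk. We prove that the error of best rational approximation of degree $n$ in $L^p$ of the unit circle, $1\le p\le\infty$, equals $(\Lambda_p(n\omega)+o(1))\rho^{2n}$, where $\Lambda_p$ is a positive continuous function on a torus of dimension $2g$, and we find strong asymptotics of the approximants. For $p=2$, at most $g$ poles are spurious, and the best approximant is unique for large $n$ as long as $n\omega$ stays away from a closed set of measure zero.
\end{abstract}

\maketitle

\section{$L^p$-best Rational Approximants}

\subsection{Rational and Meromorphic Approximation Problems}
Put $\D_R:=\{|z|<R\}$, $\D:=\D_1$, and $\T:=\partial\D$. We write $\int_\T F$ for the mean value of $F$ over $\T$, $\|\cdot\|_p$ for the corresponding $L^p$-norm, $H^p$ for the Hardy space of $\D$, and $\bar H_0^2:=L^2\ominus H^2$. If $F$ is continuous and non-vanishing on $\T$, then $\wind F$ is its winding number. A function is holomorphic on a closed set if it is holomorphic in a neighborhood of that set.

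Let $\mathcal R_n$ consist of the rational functions, with complex coefficients, that vanish at infinity and have at most $n$ poles, all in $\D$. Given $f(z)$ holomorphic on $\{|z|\ge1\}$ and vanishing at infinity, and $1\le p\le\infty$, set
\[
\rho_{n,p}:=\inf_{r\in\mathcal R_n}\|f-r\|_p\quad\text{and}\quad s_{n,p}:=\inf_{r\in H^p+\mathcal R_n}\|f-r\|_p .
\]
Clearly, $s_{n,p}\le\rho_{n,p}$, and $s_{n,2}=\rho_{n,2}$ by orthogonality. The numbers $s_{n,\infty}$ are the singular values of the Hankel operator with symbol $f$ \cite{AAK}.

\subsection{Interpolation by $L^2$-best Approximants}
Suppose that $f(z)$ is not rational. Then an $L^2$-best approximant $r_n\in\mathcal R_n$ exists and has exactly $n$ poles, see \cite[Section~3]{BSY12}. If $q_n(z)$ is its denominator, the first variation shows that $f-r_n$ is orthogonal to $q/q_n^2$ for every polynomial $q$ of degree less than $2n$. Equivalently,
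\begin{equation}\label{interp}
b_n^2(f-r_n)\in\bar H_0^2,
\end{equation}
where $b_n(z)$ is the Blaschke product whose zeroes are the poles of $r_n(z)$. Thus, $r_n(z)$ is a multipoint Pad\'e approximant whose nodes are the reflections of its own poles.

\section{Functions with Branch Points}

\subsection{Weak Asymptotics}
Assume that $f(z)$ continues meromorphically along every path in $\D$ that avoids a finite set, and that the continuation is multi-valued. Stahl \cite{St85} showed that among the compact sets outside of which $f(z)$ is single-valued and meromorphic there is a smallest one of minimal condenser capacity, say $\Delta$. It is a finite union of analytic arcs, and the normal derivatives of the condenser potential on the two sides of each arc coincide.

\begin{theorem}\label{thm:weak}
For such $f(z)$ and $2\le p\le\infty$ it holds that
\[
\lim_{n\to\infty}\rho_{n,p}^{1/2n}=\rho:=\exp\{-1/\mathrm{cap}(\Delta,\T)\}.
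\]
\end{theorem}

This is due to Gonchar and Rakhmanov \cite{GR} for $p=\infty$ and to Baratchart, Stahl, and Yattselev \cite{BSY12} for $p<\infty$. The limiting distribution of the poles was found in \cite{BSY12} for $p=2$ and in \cite{BSY24} for $p=\infty$.

\subsection{Strong Asymptotics}
Finer results are known for special contours. For Markov functions of Szeg\H{o} measures on one interval, Baratchart, Stahl, and Wielonsky obtained strong asymptotics \cite{BStW01} and uniqueness for large $n$ \cite{BStW01b} of the $L^2$-best approximants with real coefficients. Complex densities on one interval were treated in \cite{BY10,Y09}. Aptekarev \cite{Ap02} found sharp constants in uniform approximation when the extremal contour is a single arc. Yattselev \cite{Y22} derived strong asymptotics for Markov functions on $g+1$ intervals. His formula contains $g$ points that are defined through the unknown poles of the approximant, and he points out that an a priori description of them would be preferable.

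For complex branch points, strong asymptotics of the classical Pad\'e approximants were obtained by Aptekarev and Yattselev \cite{AY}. To our knowledge, no such result was available for best approximants. One obstacle is that the nodes in \eqref{interp} are unknown, while the contour on which an interpolant must be analyzed depends on its nodes.

\subsection{General Position}
We work under the counterpart of the assumptions of \cite{AY}. Let $\Delta\subset\D$ be a non-empty compact set with connected complement. We call it a \emph{symmetric contour in general position} if there is a function $G(z)$, continuous in $\overline\D$, zero on $\Delta$, positive and harmonic in $\D\setminus\Delta$, and constant on $\T$, such that each point of $\Delta$ is the center of a conformal coordinate $\zeta$ in which
\begin{equation}\label{localG}
G=\big|\re\zeta^{d/2}\big|,\qquad d\in\{1,2,3\}.
\end{equation}
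This is Stahl's symmetry property for a system of arcs whose vertices are either \emph{endpoints} ($d=1$) or \emph{triple points} ($d=3$), as in Condition GP of \cite{AY}. We normalize $G$ to have flux $2\pi$ through $\T$. Then $G=\log(1/\rho)$ on $\T$, with $\rho$ as in Theorem~\ref{thm:weak}.

We write $f\in\mathcal A(\Delta)$ if $f(z)$ is meromorphic in $\overline\C\setminus\Delta$, has a finite set of poles $P\subset\D$, vanishes at infinity, and satisfies the following conditions.
\begin{itemize}
\item[(i)] At a point with $d\in\{2,3\}$, the restrictions of $f(z)$ to the $d$ adjacent sectors extend holomorphically to a neighborhood of the point and take distinct values at it.
\item[(ii)] Near an endpoint $a$, either $f=h_1\zeta^\alpha+h_2$ with $\alpha\in\C\setminus\Z$, or $f=h_1\zeta^\alpha\log\zeta+h_2$ with $\alpha\in\{0,1,\ldots\}$. Here $\alpha$ depends on $a$, the functions $h_1,h_2$ are holomorphic, and $h_1(a)\ne0$.
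\end{itemize}
We orient the arcs of $\Delta$ and put $J:=f_+-f_-$. By (i), $J$ is analytic and non-vanishing on the open arcs. At triple points we set $\alpha:=0$.

The class contains $\prod(z-a_j)^{\alpha_j}-1$ with $\alpha_j\notin\Z$, $\sum\alpha_j=0$, and $\sum c_j\log(z-a_j)$ with $\sum c_j=0$, whenever their minimal sets are in general position. It contains algebraic functions with square-root branching under the same proviso, if no pole and no zero of the jump falls on an arc or a triple point and $f(z)$ is finite at the endpoints. It also contains Cauchy integrals of non-vanishing analytic Jacobi-type densities on several real intervals.

\subsection{Results}
For $f\in\mathcal A(\Delta)$, Theorem~\ref{thm:Lp} gives the sharp constant in Theorem~\ref{thm:weak} and strong asymptotics of the approximants for every $p\in[1,\infty]$. For $p=2$, Theorem~\ref{thm:L2} gives a formula of the type found in \cite{Y22}, with all ingredients determined by an extremal problem that does not involve the approximants. Theorem~\ref{thm:unique} concerns uniqueness. We do not treat degenerate contours, non-analytic densities, or critical points other than best approximants, so the theorem of \cite{Y22} is not a special case of ours.

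The proofs avoid the analysis of interpolants with unknown nodes. We describe \emph{all} linearized errors $uf-h$ at once, by a matrix problem posed in a disk with no condition at infinity, and then pass to the limit in the minimization problem itself. Extremal problems that depend on a point of a torus go back to Widom \cite{Widom}. The Airy and Bessel models come from the Riemann--Hilbert analysis of orthogonal polynomials \cite{DKMVZ,KMVV,AY}, where $\bar\partial$-corrections were introduced in \cite{MM}.

\section{Linearized Errors}

From now on $f\in\mathcal A(\Delta)$. Fix $R>1$ with $\Delta\cup P\subset\D_{1/R}$ and put $\mathbb A:=\{1/R<|z|<R\}$. By reflection, $G$ is harmonic in $\mathbb A$, and $G>\log(1/\rho)$ for $1<|z|<R$.

\subsection{Riemann Surface and its Differentials}
The graph $\Delta$ has no cycles, and all its vertices have odd valence. Hence each component has an even number of vertices, and removal of an arc splits its component into two parts with odd numbers of vertices. Denoting the vertices by $a_1,\ldots,a_{2g+2}$, we see that
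\[
w(z):=\sqrt{(z-a_1)\cdots(z-a_{2g+2})}=z^{g+1}+\mathcal O(z^g)
\]
is holomorphic in $\C\setminus\Delta$ and that $w_+=-w_-$ on every arc.

Let $\RS$ be the part of the Riemann surface of $w$ over $\D_R$. It consists of two copies of $\D_R\setminus\Delta$ glued crosswise, and we identify $\D_R\setminus\Delta$ with the first one. For a function $\xi$ on $\RS$, let $\xi^*$ be its composition with the interchange of the sheets. Holomorphic functions on $\RS$ are exactly $A+Bw$ with $A,B$ holomorphic in $\D_R$. By \eqref{localG}, $G$ extends to a harmonic function on $\RS$ with $G^*=-G$.

Choose a basis $\gamma_0,\ldots,\gamma_{2g}$ of $H_1(\RS,\Z)$ in which $\gamma_0$ is $\T$ on the first sheet. It is classical that the differentials $z^j\dd z/w$, $0\le j\le2g$, have a non-singular period matrix. Therefore, for each $t\in\R^{2g}$ there is a unique linear combination $\Omega_t$ of them such that
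\[
\oint_{\gamma_0}\Omega_t=0\quad\text{and}\quad\oint_{\gamma_k}\Omega_t=2\pi\ic t_k,\quad k\in\{1,\ldots,2g\}.
\]

\subsection{Condenser Functions}
The holomorphic differential $2\partial G$ has purely imaginary periods. The one over $\gamma_0$ is $2\pi\ic$, and we denote the others by $2\pi\ic\omega_k$. Let $\omega:=(\omega_1,\ldots,\omega_{2g})$ and let $t_n\in[0,1)^{2g}$ be the vector of the fractional parts of $n\omega$. Define
\[
W_t(z):=\exp\left\{\int_{a_1}^z\Omega_t\right\}\quad\text{and}\quad\psi_n(z):=\exp\left\{\int_{a_1}^z\big(2n\,\partial G-\Omega_{t_n}\big)\right\}.
\]
The function $\psi_n$ is single-valued on $\RS$ and $\psi_n\psi_n^*=1$. The function $\log|W_t|$ is single-valued, harmonic, odd, and linear in $t$. In $\mathbb A$ we fix a single-valued branch of $W_t$ that depends continuously on $t$. It holds that
\begin{equation}\label{psin}
\psi_{n+}\psi_{n-}=1\ \text{ on }\Delta,\quad|\psi_nW_{t_n}|=e^{nG},\quad\wind\psi_n=n,\quad\wind W_t=0.
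\end{equation}

\subsection{Local Solutions}
We write $x^{\sigma_3}:=\mathrm{diag}(x,1/x)$ and
\[
\mathsf T:=\begin{pmatrix}1&f\\0&1\end{pmatrix},\quad\mathsf L(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad\mathsf J:=\begin{pmatrix}0&J\\-1/J&0\end{pmatrix}.
\]
Observe that $(u,-h)\mathsf T=(u,uf-h)$.

Let $U_a$ be a small coordinate disk around a vertex $a$, and let $\lambda$ be the branch of $\zeta^{d/2}$ in $U_a\setminus\Delta$ with $\re\lambda=G$. Bisect each component of $U_a\setminus\Delta$. Every resulting half-sector is adjacent to the $+$ or the $-$ side of one arc. By (i) and (ii), $J$ continues from this arc to the half-sector without zeroes, and $|J|\asymp|\zeta|^{\re\alpha}$ there.

\begin{proposition}\label{prop:local}
There exist matrices $\mathsf A_n^a$, holomorphic in $U_a$, and a matrix $\mathsf M$, holomorphic in $U_a\setminus\Delta$ and independent of $n$, such that
\begin{equation}\label{local}
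\mathsf A_n^a\mathsf T\mathsf L(\mp1/J)=\big(\mathsf M+\mathcal O(1/n)\big)e^{n\lambda\sigma_3}
\end{equation}
in each half-sector adjacent to a $\pm$ side, uniformly away from $a$. Moreover, $\mathsf M_+=\mathsf M_-\mathsf J$ on $\Delta$, the function $\det\mathsf M=\det\mathsf A_n^a$ does not vanish in $U_a$, and, entrywise,
\begin{equation}\label{Msize}
|\mathsf M|\asymp\begin{pmatrix}|\zeta|^{-1/4}&|\zeta|^{-1/4}\\|\zeta|^{1/4}&|\zeta|^{1/4}\end{pmatrix}|\zeta|^{-(\re\alpha)\sigma_3/2}.
\end{equation}
\end{proposition}

\begin{proof}
We first construct column vectors $\bu,\bv$ such that $\bu$ and $\bv-f\bu$ are holomorphic in $U_a$, while $\det(\bu,\bv)$ is non-vanishing and independent of $n$. The formulae for special functions that we use are in \cite[Chapters 9 and 10]{DLMF}.

If $a$ is an endpoint, set
\[
\bu:=\frac{c\sqrt n}{h_1}\,\zeta^{-\alpha/2}\begin{pmatrix}I_\alpha(n\lambda)\\-\lambda I_{\alpha+1}(n\lambda)\end{pmatrix},\qquad\bv:=\sqrt n\,\zeta^{\alpha/2}\begin{pmatrix}K_\alpha(n\lambda)\\\lambda K_{\alpha+1}(n\lambda)\end{pmatrix},
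\]
where $c=-\pi/(2\sin\pi\alpha)$ in the first case of (ii) and $c=(-1)^{\alpha+1}/2$ in the second. The series expansions of the modified Bessel functions show that $\bu$ and $\bv-(f-h_2)\bu$ are holomorphic. The Wronskian identity gives $\det(\bu,\bv)=c/h_1$.

If $a$ is a triple point, let $\varpi:=e^{2\pi\ic/3}$, and let $f_j$, $j\in\Z/3\Z$, be the extension of $f$ from the sector $|\arg(\varpi^{-j}\zeta)|<\pi/3$. Set
\[
y_j(\zeta):=\varpi^{-j}\mathrm{Ai}\big((3n/2)^{2/3}\varpi^{-j}\zeta\big),\qquad\bv_j:=\frac{n^{1/6}}{f_{j+1}-f_{j+2}}\begin{pmatrix}y_j\\y_j'/n\end{pmatrix},
\]
and $\bv:=\bv_j$ in the $j$-th sector. Since $y_0+y_1+y_2=0$, the vector $\bu:=(\bv_j-\bv_k)/(f_j-f_k)$ is the same for all $j\ne k$. Hence $\bv_j-f_j\bu$ does not depend on $j$. The Wronskian of $y_0,y_1$ is a non-zero constant times $n^{2/3}$, which gives the claim about the determinant.

The expansions of $K_\nu(x)$ for $|\arg x|<3\pi/2$ and of $\mathrm{Ai}(x)$, $\mathrm{Ai}'(x)$ for $|\arg x|<\pi$ yield in both cases that
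\begin{equation}\label{recessive}
\bv=e^{-n\lambda}\big(\bn+\mathcal O(1/n)\big)
\end{equation}
uniformly away from $a$. Here $\bn$ is independent of $n$ and has the size of the second column in \eqref{Msize}. These ranges of $\arg x$ also show that \eqref{recessive} survives analytic continuation across an arc into the closed half-sector on its other side.

In a half-sector adjacent to a $\pm$ side, let a tilde denote continuation from the opposite side. Then $\tilde\lambda=-\lambda$ and $\bv-\tilde\bv=(f-\tilde f)\bu=\pm J\bu$. Therefore,
\[
\bu\mp\bv/J=\mp\tilde\bv/J=e^{n\lambda}\big(\bn'+\mathcal O(1/n)\big),\qquad\bn':=\mp\tilde\bn/J.
\]
On a bisector, both definitions of $\bn'$ equal $\lim e^{-n\lambda}\bu$, so $\bn'$ is holomorphic in $U_a\setminus\Delta$. Now $\mathsf A_n^a:=(\bu,\bv-f\bu)$ and $\mathsf M:=(\bn',\bn)$ satisfy \eqref{local} and \eqref{Msize}. The relations $\bn'_\pm=\mp\bn_\mp/J$ are equivalent to $\mathsf M_+=\mathsf M_-\mathsf J$. Taking determinants in \eqref{local} finishes the proof.
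\end{proof}

On compact subsets of $U_a\setminus\Delta$, formula \eqref{local} remains valid with $\mp1/J$ replaced by any bounded function, because the second column is exponentially small.

\subsection{Szeg\H{o} Function}

\begin{proposition}\label{prop:szego}
There exists a function $S(z)$, holomorphic in $\D_R\setminus\Delta$, whose zeroes are exactly the poles of $f(z)$ with the same multiplicities, such that
\[
S_+S_-=1/(Jw_+)\quad\text{on the open arcs of }\Delta,
\]
and $|S(z)|\asymp|z-a|^{-1/4-\re\alpha/2}$ near each vertex $a$.
\end{proposition}

\begin{proof}
Cover $\D_R$ by small disks so that each vertex and each pole lies in only one of them. In each disk choose a pair $(S,S_*)$ satisfying $S_{*\pm}=\pm JS_\mp$ on $\Delta$, as follows:
\begin{itemize}
\item the first row of $\mathsf M$ around a vertex;
\item $(1,\pm J)$ on the $\pm$ side of $\Delta$ around any other point of $\Delta$;
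\item $(1/f,f)$ around a pole, and $(1,1)$ elsewhere.
\end{itemize}
Lift $S$ to the first sheet and $S_*$ to the second. Over the intersection of two disks, the ratio of the lifts is holomorphic and non-vanishing on $\RS$. These ratios define a holomorphic line bundle, which is trivial because $\RS$ is not compact \cite[Theorem~30.3]{Forster}. Hence, after multiplication by $(\xi,\xi^*)$ with suitable non-vanishing holomorphic functions $\xi$, the local pairs fit together into a global pair $(S,S_*)$.

The product $SS_*w$ has no jump on $\Delta$, and it is bounded away from zero and infinity near the vertices and the poles. So it has a holomorphic square root in $\D_R$. Dividing both $S$ and $S_*$ by this root gives $S_*=1/(Sw)$, and the claim follows.
\end{proof}

Define
\[
\mathsf N:=\begin{pmatrix}S&1/(Sw)\\Sw&-1/S\end{pmatrix},\qquad\text{so that}\quad\det\mathsf N=-2\quad\text{and}\quad\mathsf N_+=\mathsf N_-\mathsf J.
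\]

\subsection{Global Solution}

\begin{proposition}\label{prop:global}
For all large $n$ there exists a matrix $\mathsf A_n$, holomorphic and invertible in $\D_R$, such that
\[
\mathsf N_n:=\mathsf A_n\mathsf T\psi_n^{-\sigma_3}=\mathsf N+\mathcal O(1/n)
\]
locally uniformly in $\D_R\setminus(\Delta\cup P)$.
\end{proposition}

\begin{proof}
Write $U_a=\{|\zeta|<4\delta\}$. Outside of the disks $\{|\zeta|<\delta\}$ choose a smooth function $\tau$ off $\Delta$ that equals $\pm1/J$ near the $\pm$ side of $\Delta$, equals $1/f$ near $P$, and vanishes outside $\D_{1/R}$. Put
\[
\mathsf A_n^\circ:=\mathsf N\psi_n^{\sigma_3}\mathsf L(\tau)\mathsf T^{-1}.
\]
By \eqref{psin}, $\mathsf N\psi_n^{\sigma_3}$ has the jump $\mathsf J$ on $\Delta$. Since $\mathsf J\mathsf L(1/J)=\mathsf L(-1/J)\mathsf T_-^{-1}\mathsf T_+$, the matrix $\mathsf A_n^\circ$ is holomorphic across $\Delta$. It is also holomorphic at the points of $P$. Indeed, if $\boldsymbol c_1,\boldsymbol c_2$ are the columns of $\mathsf N\psi_n^{\sigma_3}$, then $\mathsf A_n^\circ=(\boldsymbol c_1+\boldsymbol c_2/f,-f\boldsymbol c_1)$ there. Furthermore,
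\begin{equation}\label{dbar-out}
(\bar\partial\mathsf A_n^\circ)(\mathsf A_n^\circ)^{-1}=\psi_n^{-2}(\bar\partial\tau)\,\mathsf N\begin{pmatrix}0&0\\1&0\end{pmatrix}\mathsf N^{-1}
\end{equation}
is exponentially small, as $\bar\partial\tau$ vanishes near $\Delta\cup P$.

In $U_a$ set $\mathsf E_n:=\mathsf N(\psi_ne^{-n\lambda})^{\sigma_3}\mathsf M^{-1}$. This matrix has no jump on $\Delta$. By \eqref{psin}, \eqref{Msize}, and Proposition~\ref{prop:szego}, it is $\mathcal O(|\zeta|^{-1/2})$ uniformly in $n$. Thus, it is holomorphic and uniformly bounded, and so is its inverse, since $\det\mathsf E_n=-2/\det\mathsf M$. By \eqref{local} and the remark following its proof,
\begin{equation}\label{match}
\mathsf E_n\mathsf A_n^a(\mathsf A_n^\circ)^{-1}=\mathsf E_n\big(\mathsf M+\mathcal O(1/n)\big)\mathsf M^{-1}\mathsf E_n^{-1}=\mathsf I+\mathcal O(1/n),\quad2\delta\le|\zeta|\le3\delta.
\end{equation}

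Let $\chi$ be a smooth cut-off that equals $1$ for $|\zeta|\le2\delta$ and $0$ for $|\zeta|\ge3\delta$. Define $\mathsf Q_n:=\chi\mathsf E_n\mathsf A_n^a+(1-\chi)\mathsf A_n^\circ$ in each $U_a$ and $\mathsf Q_n:=\mathsf A_n^\circ$ elsewhere. This matrix is smooth and invertible in $\D_R$, and $\mathsf Q_n\mathsf T\psi_n^{-\sigma_3}=\mathsf N+\mathcal O(1/n)$ locally uniformly off $\Delta\cup P$. By \eqref{dbar-out} and \eqref{match}, $\mathsf B_n:=(\bar\partial\mathsf Q_n)\mathsf Q_n^{-1}$ is supported in $\D$ and is uniformly $\mathcal O(1/n)$. Hence the equation
\[
\mathsf R_n(z)=\mathsf I+\frac1\pi\iint_\D\frac{(\mathsf R_n\mathsf B_n)(s)}{s-z}\,\dd\,\mathrm{area}(s)
\]
has a continuous solution $\mathsf R_n=\mathsf I+\mathcal O(1/n)$, given by the Neumann series. As $\bar\partial\mathsf R_n=-\mathsf R_n\mathsf B_n$, the matrix $\mathsf A_n:=\mathsf R_n\mathsf Q_n$ is holomorphic by Weyl's lemma and has the required properties.
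\end{proof}

\section{$L^p$-approximation of Functions with Branch Points}

\subsection{Extremal Problem}
By a \emph{pair} we mean a row
\begin{equation}\label{pair}
(X,X_*)=(A,B)\mathsf N=\left(S(A+Bw),\ \frac{A-Bw}{Sw}\right)
\end{equation}
with $A,B$ holomorphic in $\D$. If $\xi$ is holomorphic on the part of $\RS$ over $\D$, then $(\xi X,\xi^*X_*)$ is again a pair. In particular, the set of pairs does not depend on the choice of $S$.

We call \eqref{pair} a \emph{trial pair} if $A,B$ are holomorphic on $\overline\D$, $X\ne0$ on $\T$, and $\wind X\le0$. Such pairs exist: take $A+Bw=1/\psi_k$ with $k$ large. Define
\begin{equation}\label{Lambda}
\Lambda_p(t):=\inf\big\{\|W_t^2X_*/X\|_p:\ (X,X_*)\text{ is a trial pair}\big\},\quad t\in\R^{2g}.
\end{equation}
A pair is \emph{$t$-admissible} if $A,B\in H^p$, $X$ extends holomorphically across $\T$, $|X|=|W_t|$ on $\T$, and $\wind X\le0$. It is \emph{$t$-extremal} if, in addition, $\|W_tX_*\|_p=\Lambda_p(t)$.

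\begin{proposition}\label{prop:compact}
Let $t^{(k)}\to t$, and let holomorphic matrices $\mathsf N^{(k)}$ converge to $\mathsf N$ locally uniformly in $\mathbb A$. Let $(Y_k,Y_{*k})=(A_k,B_k)\mathsf N^{(k)}$ with $A_k,B_k\in H^p$. Assume that $Y_k$ is holomorphic across $\T$, $|Y_k|=|W_{t^{(k)}}|$ on $\T$, $\wind Y_k\le0$, and $\sup_k\|Y_{*k}\|_p<\infty$. Then, along a subsequence, $(A_k,B_k)\to(A,B)$ locally uniformly in $\D$, the pair $(X,X_*)=(A,B)\mathsf N$ is $t$-admissible, and
\begin{equation}\label{lsc}
\|W_tX_*\|_p\le\liminf\|W_{t^{(k)}}Y_{*k}\|_p.
\end{equation}
If $\wind X=0$, then $Y_k\to X$ uniformly on $\T$ along this subsequence.
\end{proposition}

\begin{proof}
Inverting $\mathsf N^{(k)}$ on $\T$, we see that $A_k,B_k$ are bounded in $H^p$. So a subsequence converges locally uniformly to some $A,B\in H^p$. The Fourier coefficients of $W_{t^{(k)}}Y_{*k}$ converge to those of $W_tX_*$, and \eqref{lsc} follows by taking Fej\'er means.

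The functions $F_k:=Y_k/W_{t^{(k)}}$ are unimodular on $\T$ and converge to $F:=X/W_t$ locally uniformly in $\mathbb A\cap\D$. Their Laurent coefficients satisfy $\sum_j|c_{k,j}|^2=1$ and $\sum_jj|c_{k,j}|^2=\wind F_k\le0$ (for this formula for the degree see \cite{Brezis}). Consequently, for any fixed $r\in(1/R,1)$,
\[
1\le|c_{k,0}|^2+2\sum_{j<0}|j||c_{k,j}|^2\le C_r\max_{|z|=r}|F_k(z)|^2.
\]
Thus $F\not\equiv0$, and we can choose $r$ so that $F\ne0$ on $\{|z|=r\}$. For large $k$, the winding number of $F_k$ along this circle equals that of $F$. Since $\wind F_k\le0$, the number of zeroes of $F_k$ in $\{r<|z|<1\}$ is bounded.

Let $\beta_k$ be the Blaschke product with these zeroes. Passing to a subsequence, we may assume that its degree is constant, that its zeroes converge, and that $\beta_k\to\beta$ locally uniformly in $\D$. Here $\beta$ is a Blaschke product, and $\deg\beta_k-\deg\beta$ is the number of zeroes that tend to $\T$. The harmonic functions $\log|F_k/\beta_k|$ vanish on $\T$ and are uniformly bounded on $\{|z|=r\}$. By the maximum principle and reflection, they are uniformly bounded in $\{r<|z|<1/r\}$. Hence $F_k/\beta_k$ converges locally uniformly in this annulus to an extension of $F/\beta$ that is non-vanishing and unimodular on $\T$. Therefore $F$ is holomorphic and unimodular on $\T$, and
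\[
\wind F=\wind F_k-(\deg\beta_k-\deg\beta)\le0
\]
for large $k$. If $\wind F=0$, then no zeroes tend to $\T$, and $F_k\to F$ uniformly on $\T$.
\end{proof}

\begin{proposition}\label{prop:Lambda}
The function $\Lambda_p$ is positive, Lipschitz, and $\Z^{2g}$-periodic. Every $t$-admissible pair satisfies $\|W_tX_*\|_p\ge\Lambda_p(t)$, and $t$-extremal pairs exist.
\end{proposition}

\begin{proof}
Let $(X,X_*)$ be $t$-admissible and fix $r\in(1/R,1)$. For $s<1$ close to $1$ put $X_*^s(z):=(W_tX_*)(sz)/W_t(z)$. The row $(X,X_*^s)\mathsf N^{-1}$ is holomorphic on $\{r\le|z|\le1\}$ and tends to $(A,B)$ uniformly on $\{|z|=r\}$ as $s\to1$. So the principal part of its Laurent series tends to zero uniformly on $\T$. Discarding it, we get a trial pair that equals $(X,X_*^s)+o(1)$ on $\T$. The negative Fourier coefficients of $W_tX_*$ decay geometrically, whence $W_tX_*^s$ differs by a uniform $o(1)$ from a Poisson mean of $W_tX_*$. It follows that $\Lambda_p(t)\le\|W_tX_*\|_p$.

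Conversely, a trial pair becomes $t$-admissible after multiplication by the outer function with modulus $|W_t/X|$, and the ratio $X_*/X$ does not change. Proposition~\ref{prop:compact}, applied to a minimizing sequence, now provides an extremal pair. If $\Lambda_p(t)=0$, then $A^2=B^2w^2$ for this pair. Since the polynomial $w^2$ has simple zeroes in $\D$, we get $A=B=0$, which contradicts $|X|=|W_t|$.

If $k\in\Z^{2g}$, then $W_k$ is single-valued on $\RS$, $W_kW_k^*=1$, and $\wind W_k=0$. So $(X,X_*)\mapsto(W_kX,X_*/W_k)$ is a bijection of the set of trial pairs, which proves periodicity. Finally, \eqref{Lambda} gives $|\log\Lambda_p(t)-\log\Lambda_p(t')|\le2\max_\T|\log|W_{t-t'}||$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:Lp}
Let $f\in\mathcal A(\Delta)$ and $1\le p\le\infty$. Then, as $n\to\infty$,
\[
\rho_{n,p}=\big(\Lambda_p(n\omega)+o(1)\big)\rho^{2n}\quad\text{and}\quad s_{n,p}=\big(\Lambda_p(n\omega)+o(1)\big)\rho^{2n}.
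\]
Further, let $r_n\in H^p+\mathcal R_n$ satisfy $\|f-r_n\|_p=(1+o(1))s_{n,p}$, as best rational and best meromorphic approximants do. Let $b_n(z)$ be a Blaschke product whose zeroes are the poles of $r_n(z)$. Then there are $t_n'=t_n+o(1)$ and $t_n'$-extremal pairs $(X_n,X_{*n})$ such that
\begin{equation}\label{strong-p}
b_n=\rho^n\psi_n\big(X_n+o(1)\big)\quad\text{and}\quad b_n(f-r_n)=\rho^n\psi_n^{-1}\big(X_{*n}+o(1)\big)
\end{equation}
locally uniformly in $\D\setminus(\Delta\cup P)$.
\end{theorem}

\begin{proof}
Since $\Lambda_p$ is continuous and periodic, and locally uniform convergence is metrizable, it suffices to show the following. Every sequence of indices along which $t_n\to t$ has a subsequence along which $\rho^{-2n}\rho_{n,p}$ and $\rho^{-2n}s_{n,p}$ tend to $\Lambda_p(t)$ and \eqref{strong-p} holds with one fixed $t$-extremal pair.

Take a trial pair. Choose $R_1\in(1,R)$ so that $A,B$ are holomorphic on $\overline\D_{R_1}$ and $X\ne0$ for $1\le|z|\le R_1$. Put $(u,-h):=(A,B)\mathsf A_n$. By Proposition~\ref{prop:global},
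\begin{equation}\label{recovery}
u=\big(X+\mathcal O(1/n)\big)\psi_n\quad\text{and}\quad f-h/u=\big(X_*/X+\mathcal O(1/n)\big)\psi_n^{-2}
\end{equation}
for $1\le|z|\le R_1$. Hence $u$ has $n+\wind X\le n$ zeroes in $\overline\D_{R_1}$, all in $\D$. Let $r\in\mathcal R_n$ be the sum of the principal parts of $h/u$. As in the Carath\'eodory--Fej\'er method \cite{Tref}, the remainder $h/u-r$ is negligible. Indeed, $f-r$ is holomorphic for $|z|\ge1$ and vanishes at infinity, so for $z\in\T$
\begin{equation}\label{CF}
(h/u-r)(z)=\frac1{2\pi\ic}\oint_{|s|=R_1}\frac{(h/u-f)(s)}{s-z}\,\dd s=o\big(\rho^{2n}\big),
\end{equation}
because $G>\log(1/\rho)$ on $\{|s|=R_1\}$. Since $|\psi_n|^{-2}=\rho^{2n}|W_{t_n}|^2$ on $\T$, we get $\rho^{-2n}\|f-r\|_p\to\|W_t^2X_*/X\|_p$. Therefore,
\begin{equation}\label{upper}
\limsup\rho^{-2n}s_{n,p}\le\limsup\rho^{-2n}\rho_{n,p}\le\Lambda_p(t).
\end{equation}

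Now let $r_n$ and $b_n$ be as in the statement. Such $r_n$ exist, since $f$ has a jump on $\Delta$ and thus $s_{n,p}>0$. Define
\begin{equation}\label{AnBn}
(A_n,B_n):=\rho^{-n}(b_n,-b_nr_n)\mathsf A_n^{-1}\in H^p\times H^p.
\end{equation}
Then
\[
(Y_n,Y_{*n}):=(A_n,B_n)\mathsf N_n=\rho^{-n}\big(b_n/\psi_n,\ b_n(f-r_n)\psi_n\big).
\]
By \eqref{psin}, it holds that $|Y_n|=|W_{t_n}|$ on $\T$, $\wind Y_n=\deg b_n-n\le0$, and
\[
\|W_{t_n}Y_{*n}\|_p=\rho^{-2n}\|f-r_n\|_p,
\]
which is bounded by \eqref{upper}. Propositions~\ref{prop:compact} and~\ref{prop:Lambda} give a subsequence along which $(A_n,B_n)\to(A,B)$, where $(X,X_*)=(A,B)\mathsf N$ is $t$-admissible and
\[
\Lambda_p(t)\le\|W_tX_*\|_p\le\liminf\rho^{-2n}s_{n,p}.
\]
Together with \eqref{upper}, this shows that both normalized errors tend to $\Lambda_p(t)$ and that the pair is extremal. Finally, $(Y_n,Y_{*n})\to(X,X_*)$ locally uniformly in $\D\setminus(\Delta\cup P)$ by Proposition~\ref{prop:global}, which is \eqref{strong-p}.
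\end{proof}

In the uniform norm the circle plays no special role.

\begin{corollary}
Let $\vartheta$ map $\D$ conformally onto the interior of an analytic Jordan curve, and let $F$ be holomorphic on the closed exterior $O\subset\overline\C$ of this curve. Suppose that $F\circ\vartheta=f+h_0$ on $\T$, where $f\in\mathcal A(\Delta)$ and $h_0$ is holomorphic on $\overline\D$. Then the error of best uniform approximation of $F$ on $O$ by rational functions of degree at most $n$ is $(\Lambda_\infty(n\omega)+o(1))\rho^{2n}$.
\end{corollary}

\begin{proof}
If $r$ has degree at most $n$ and no poles on $O$, then $r\circ\vartheta-h_0\in H^\infty+\mathcal R_n$. So the error is at least $s_{n,\infty}$. Conversely, with $h/u$ from \eqref{recovery}, let $r$ be $F(\infty)$ plus the sum of the principal parts of $(h/u+h_0)\circ\vartheta^{-1}$. Estimate \eqref{CF} holds with the image of $\{|s|=R_1\}$ as the contour, for $R_1$ close to $1$, and \eqref{upper} follows as before.
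\end{proof}

\section{$L^2$-approximation of Functions with Branch Points}

In this section $p=2$. For pairs $(X,X_*)=(A,B)\mathsf N$ and $(Z,Z_*)=(C,D)\mathsf N$ we have
\begin{equation}\label{wronskian}
XZ_*-X_*Z=-2(AD-BC)\quad\text{and}\quad XX_*=m/w,\quad m:=A^2-B^2w^2.
\end{equation}
Given a $t$-extremal pair, we write on $\T$
\begin{equation}\label{EGamma}
\mathcal E:=W_t^2X_*/X\quad\text{and}\quad\Gamma:=\overline{XX_*}=\overline{\mathcal E}\,W_t^2/X^2,
\end{equation}
where the last equality follows from $|X|=|W_t|$. Note that $\|\Gamma\|_2=\|\mathcal E\|_2=\Lambda_2(t)>0$.

\subsection{Extremal Pairs}

\begin{proposition}\label{prop:L2}
For every $t$-extremal pair, the functions $A,B$ are holomorphic on $\overline\D$ and have no common zeroes there, $\wind X=0$, and $m(z)$ is a non-zero polynomial of degree at most $g$. In particular, $\Lambda_2(t)=\|m/w\|_2$, and $\Gamma$ extends holomorphically to $\overline\D$ with $\Gamma(0)=0$.
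\end{proposition}

\begin{proof}
Let $C,D$ be polynomials. For small $\epsilon\in\C$, the pair $(X+\epsilon Z,X_*+\epsilon Z_*)$ becomes admissible after multiplication by an outer function. Hence $\|W_t^2(X_*+\epsilon Z_*)/(X+\epsilon Z)\|_2$ is minimal at $\epsilon=0$. By \eqref{wronskian} and \eqref{EGamma}, this gives $\int_\T\Gamma(AD-BC)=0$. Beurling's theorem \cite[Chapter~II]{Garnett} then yields
\begin{equation}\label{firstorder}
XX_*\perp\theta H^2,
\end{equation}
where $\theta$ is the greatest common inner divisor of $A$ and $B$.

The function $X/\theta=S(A/\theta+wB/\theta)$ is of class $H^2$ near $\T$ and has bounded boundary values, so it is bounded near $\T$. Since $X\ne0$ on $\T$, $|\theta|$ is bounded away from zero near $\T$. Thus $\theta$ is a finite Blaschke product. The pair $(X',X_*'):=(X,X_*)/\theta$ is then extremal and has no inner divisor, so $X'X_*'\in\bar H_0^2$ by \eqref{firstorder}.

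Suppose that $\wind X'<0$. Then $\beta\cdot(X',X_*')$ is extremal for every Blaschke factor $\beta$, and \eqref{firstorder} gives $\beta X'X_*'\in\bar H_0^2$. In other words, the non-zero $H^2$-function $\overline{X'X_*'}$ is divisible by every Blaschke factor, which is absurd. Hence $0=\wind X'=\wind X-\deg\theta$. So $\theta$ is constant, $\wind X=0$, and $XX_*\in\bar H_0^2$.

Now $m=wXX_*$ belongs to $H^1$ and has no Fourier coefficients of index greater than $g$. Thus it is a polynomial of degree at most $g$. Then $X_*=m/(wX)$ is holomorphic across $\T$, and so are $A$ and $B$. They have no common zero on $\T$ since $X\ne0$ there.
\end{proof}

This makes \eqref{Lambda} a finite-dimensional problem. The function $\xi=A+Bw$ satisfies $\xi\xi^*=m$, and on $\T$ we have $|\xi|=|W_t/S|$ and $|\xi^*|=|mS/W_t|$. So $\log|\xi|$ is determined, through a Dirichlet problem, by $m$ and by a choice of a sheet for each zero of $m$ in $\D$. Single-valuedness of $\xi$ and the condition $\wind X=0$ are $2g+1$ real period conditions on these data, and $\Lambda_2(t)$ is the least value of $\|m/w\|_2$ among their solutions. This takes the place of the Jacobi inversion problem in \cite{Y22}. When $g=0$ and $P=\varnothing$, Green's formula shows that $\log|m|$ is the mean of $\log|Jw_+|$ against the condenser equilibrium measure of $\Delta$, in agreement with \cite{BStW01}.

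\subsection{Main Theorem}

\begin{theorem}\label{thm:L2}
Let $f\in\mathcal A(\Delta)$, let $r_n\in\mathcal R_n$ be $L^2$-best approximants, and let $b_n(z)$ be as in \eqref{interp}. There are $t_n'=t_n+o(1)$ and $t_n'$-extremal pairs $(X_n,X_{*n})$, with polynomials $m_n=wX_nX_{*n}$ of degree at most $g$, such that
\begin{equation}\label{strong-2}
b_n=\rho^n\psi_n\big(X_n+o(1)\big)\quad\text{and}\quad f-r_n=\left(\frac{m_n}w+o(1)\right)\frac{\rho^{2n}}{b_n^2}
\end{equation}
locally uniformly in $\overline\D\setminus\Delta$ and $\overline\C\setminus(\Delta\cup P)$, respectively. In particular,
\[
f-r_n=\left(\frac{m_n}{wX_n^2}+o(1)\right)\psi_n^{-2}\quad\text{uniformly on }\T.
\]
For any neighborhood of $\Delta\cup P$ and all large $n$, at most $g$ poles of $r_n(z)$ lie outside of it.
\end{theorem}

Since $b_n(z)\overline{b_n(1/\bar z)}=1$, formulae \eqref{strong-2} describe the error on both sides of $\T$.

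\begin{proof}
We use the notation and the subsequences from the proof of Theorem~\ref{thm:Lp}. By Proposition~\ref{prop:L2}, the limiting pair has $\wind X=0$. So $Y_n\to X$ uniformly on $\T$ by Proposition~\ref{prop:compact}. As $Y_n$ is holomorphic on $\overline\D\setminus\Delta$, the maximum principle gives the first formula in \eqref{strong-2}.

By \eqref{interp}, $Y_nY_{*n}=\rho^{-2n}b_n^2(f-r_n)$ is holomorphic in $\overline\C\setminus(\Delta\cup P)$. It converges to $m/w$ locally uniformly in $\D\setminus(\Delta\cup P)$, and $m/w$ is holomorphic in $\overline\C\setminus\Delta$. The maximum principle gives the second formula. It also follows that $Y_{*n}\to X_*$ uniformly on $\T$, and therefore
\begin{equation}\label{uniform}
(A_n,B_n)\to(A,B)\quad\text{uniformly on }\overline\D.
\end{equation}
Off $\Delta\cup P$, the zeroes of $X=S(A+Bw)$ are among those of $m=(A+Bw)(A-Bw)$, counting multiplicities. So there are at most $g$ of them, and the last claim follows from Hurwitz's theorem.
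\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
Let $f\in\mathcal A(\Delta)$. There is an open set $\mathcal U\subset\R^{2g}$ of full measure with the following properties.
\begin{itemize}
\item[(a)] For $t\in\mathcal U$, the $t$-extremal pair is unique up to a unimodular constant.
\item[(b)] Let $\mathcal K\subset\mathcal U$ be compact. For all large $n$ with $t_n\in\mathcal K$, the $L^2$-best approximant in $\mathcal R_n$ is unique. Along these indices, \eqref{strong-2} holds with $t_n'=t_n$.
\item[(c)] If $1,\omega_1,\ldots,\omega_{2g}$ are rationally independent, then the conclusions of {\rm(b)} hold along a set of indices of density one.
\end{itemize}
\end{theorem}

The exceptional set cannot be removed, as a symmetry argument in the spirit of \cite{BStW99} shows. The function $f(z)=(z^3-a^3)^{-1/3}$, $0<a<1$, belongs to $\mathcal A(\Delta)$, where $\Delta$ consists of three radial segments. A unique best approximant would satisfy $r_n(z)=\varpi r_n(\varpi z)$, $\varpi=e^{2\pi\ic/3}$. This is impossible for a function with exactly $n\equiv2\pmod3$ poles.

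On the other hand, the hypothesis in (c) is typical for tripods. Divide the inner circle of $\{\rho\le|z|\le1\}$ into three arcs of angular lengths $2\pi\mu_j$ and fold each arc in half. The result is conformally a closed disk containing a symmetric tripod with $G=\log|z/\rho|$ and $\omega=(\mu_1,\mu_2)$. Thus every point of an open triangle occurs as $\omega$.

In the proof, non-degeneracy of a minimizer is deduced from second differentiability of the minimal value. This device is familiar from optimal transport \cite{CMS}.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\emph{Step 1: the second variation.} Let $(X,X_*)$ be $t$-extremal. Since $A,B$ have no common zeroes, there are $C,D$ holomorphic on $\overline\D$ for which $XZ_*-X_*Z=1$. For small $\eta$ holomorphic on $\overline\D$, the row $(X+\eta Z,X_*+\eta Z_*)$ is a trial pair, and
\[
\mathcal E[\eta]:=W_t^2\frac{X_*+\eta Z_*}{X+\eta Z}=\mathcal E+\frac{W_t^2\eta}{X(X+\eta Z)}.
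\]
By \eqref{EGamma}, pointwise on $\T$,
\begin{equation}\label{taylor}
|\mathcal E[\eta]|^2=|\mathcal E|^2+2\re(\Gamma\eta)+|\eta|^2-2\re(\kappa\eta^2)+\mathcal O(|\eta|^3),\quad\kappa:=\Gamma Z/X.
\end{equation}
The linear term has zero mean, since $\Gamma(0)=0$. Hence the form
\[
\mathcal Q(\eta):=\|\eta\|_2^2-2\re\int_\T\kappa\eta^2
\]
is non-negative on $H^2$. It does not depend on the choice of $(C,D)$, because another choice adds a holomorphic function to $Z/X$.

The form $\mathcal Q$ is associated with the identity minus the real-linear operator $\eta\mapsto2\mathbb P_+(\overline{\kappa\eta})$, where $\mathbb P_+$ is the projection onto $H^2$. As $\kappa$ is real-analytic on $\T$, this operator is compact, and its range consists of functions holomorphic on $\overline\D$. So either $\mathcal Q(\eta)\ge c\|\eta\|_2^2$ for some $c>0$, or $\mathcal Q(\eta)=0$ for some $\eta\not\equiv0$ holomorphic on $\overline\D$. We let $\mathcal U$ be the set of those $t$ for which the extremal pair is unique up to a unimodular constant and the first alternative holds. Then (a) is true by definition.

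\emph{Step 2: changing the weight.} Every real trigonometric polynomial $\delta$ can be written on $\T$ as
\begin{equation}\label{decomp}
\delta=c+4\log|W_s|+4\re(wh),
\end{equation}
where $c\in\R$, $s\in\R^{2g}$, and $h$ is holomorphic on $\overline\D$. Indeed, solve the Dirichlet problem on the part of $\RS$ over $\overline\D$ with data $\delta$ on the first boundary circle and $-\delta$ on the second. The solution is odd and is harmonic across the boundary. Subtracting a multiple of $G$ and then a suitable $4\log|W_s|$ removes all the periods of its conjugate. What remains is the real part of an odd holomorphic function, and such a function has the form $4wh$.

For real $\epsilon$, the map $(X,X_*)\mapsto(e^{\epsilon wh}X,e^{-\epsilon wh}X_*)$ is a bijection of the set of trial pairs. Hence \eqref{decomp} gives
\begin{equation}\label{V}
V(\epsilon):=\inf_{\text{trial pairs}}\int_\T e^{\epsilon\delta}\,|W_t^2X_*/X|^2=e^{c\epsilon}\Lambda_2^2(t+\epsilon s).
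\end{equation}

\emph{Step 3: $\mathcal U$ has full measure.} For a fixed trial pair, the Hessian of $t\mapsto\log\int_\T|W_t|^4|X_*/X|^2$ is the covariance matrix of fixed bounded functions with respect to a probability measure. So it is bounded independently of the pair, and $\log\Lambda_2^2(t)-C_0|t|^2$ is concave for some $C_0$. By Alexandrov's theorem \cite[Section~6.4]{EG}, a concave function has a second-order Taylor expansion at almost every point. Let $t$ be such a point. By \eqref{V}, $V(\epsilon)$ has a second-order expansion at $\epsilon=0$ for every $\delta$.

For any $t$-extremal pair we have $V(\epsilon)\le\int_\T e^{\epsilon\delta}|\mathcal E|^2$, with equality at $\epsilon=0$. Thus $V'(0)=\int_\T\delta|\mathcal E|^2$. Since $\delta$ is arbitrary, any two extremal pairs satisfy $|\mathcal E_1|=|\mathcal E_2|$ on $\T$. The ratio $X_1/X_2$ is unimodular and has winding number zero, so it equals $\phi/\bar\phi$ for some $\phi$ holomorphic and non-vanishing on $\overline\D$. By \eqref{EGamma},
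\[
\tfrac12|\mathcal E_1-\mathcal E_2|^2|\phi|^2=\re\big[(\mathcal E_1-\mathcal E_2)\overline{\mathcal E_1}\big]|\phi|^2=\re\big[(X_{*1}X_2-X_1X_{*2})\Gamma_1\phi^2\big].
\]
By \eqref{wronskian}, the last bracket is holomorphic on $\overline\D$ and vanishes at the origin, so its mean is zero. Hence $\mathcal E_1=\mathcal E_2$, that is, $A_1B_2=A_2B_1$. Neither row $(A_j,B_j)$ vanishes on $\overline\D$, so the rows differ by a non-vanishing holomorphic factor. This factor is unimodular on $\T$ and is therefore constant.

Suppose next that $\mathcal Q(\eta)=0$ with $\eta$ holomorphic on $\overline\D$. For any real $M$, \eqref{taylor} gives
\begin{align*}
V(\epsilon)&\le\int_\T e^{\epsilon\delta}|\mathcal E[M\epsilon\eta]|^2\\
&=V(0)+\epsilon V'(0)+\epsilon^2\left(\frac12\int_\T\delta^2|\mathcal E|^2+2M\int_\T\delta\re(\Gamma\eta)\right)+\mathcal O(|\epsilon|^3).
\end{align*}
The second Taylor coefficient of $V$ is finite and $M$ is arbitrary, so $\int_\T\delta\re(\Gamma\eta)=0$ for all $\delta$. Thus $\Gamma\eta$ is holomorphic on $\overline\D$, purely imaginary on $\T$, and zero at the origin. It follows that $\eta\equiv0$, and so $t\in\mathcal U$.

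\emph{Step 4: local uniqueness.} Let $t\in\mathcal U$, and let $A,B,C,D$ be as in Step~1. Let $t^{(k)}\to t$ and $\mathsf N^{(k)}\to\mathsf N$ uniformly on $\T$. For rows $(\tilde A,\tilde B)$ that are holomorphic on $\overline\D$ and lie in a fixed small uniform neighborhood of $(A,B)$, put
\[
\mathcal J_k(\tilde A,\tilde B):=\|W_{t^{(k)}}^2Y_*/Y\|_2^2,\qquad(Y,Y_*):=(\tilde A,\tilde B)\mathsf N^{(k)}.
\]
We claim that if two sequences of minimizers of $\mathcal J_k$ converge to $(A,B)$ uniformly on $\overline\D$, then they are proportional for large $k$.

Indeed, up to holomorphic factors tending to $1$, they have the form $(A,B)+\eta_k(C,D)$ and $(A,B)+\eta_k'(C,D)$, where $\eta_k,\eta_k'\to0$ uniformly. The integrand of $\mathcal J_k((A,B)+\eta(C,D))$ at a point $z\in\T$ is the squared modulus of a M\"obius function of $\eta(z)$. The coefficients of this function converge uniformly to those of $\mathcal E[\eta]$. Hence the second derivative of $\mathcal J_k$ along the segment from $\eta_k$ to $\eta_k'$ equals
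\[
2\mathcal Q(\eta_k'-\eta_k)+o(1)\|\eta_k'-\eta_k\|_2^2
\]
uniformly on the segment. For large $k$ this is positive unless $\eta_k=\eta_k'$. A strictly convex function cannot be minimal at both ends of a segment, which proves the claim.

\emph{Step 5: conclusion.} Let $t^{(k)}\to t\in\mathcal U$. By Propositions~\ref{prop:compact} and~\ref{prop:Lambda}, every sequence of $t^{(k)}$-extremal pairs has limit points, and all of them are $t$-extremal. After multiplication by unimodular constants, the corresponding rows $(A_k,B_k)$ therefore converge to $(A,B)$. The convergence is uniform on $\overline\D$, because $X_k\to X$ on $\T$ by Proposition~\ref{prop:compact}, the polynomials $m_k$ converge to $m$, and $X_{*k}=m_k/(wX_k)$.

Step~4 with $\mathsf N^{(k)}=\mathsf N$ shows that any two $t^{(k)}$-extremal pairs are proportional for large $k$. As in Step~3, they differ by a unimodular constant. Taking $(C_k,D_k):=(C,D)/(2B_kC-2A_kD)$, we see that $\kappa_k\to\kappa$ uniformly, so the forms $\mathcal Q_k$ are coercive for large $k$. Hence $\mathcal U$ is open.

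To prove (b), it is enough to consider indices along which $t_n\to t\in\mathcal K$. Let $r_n$ be best approximants. By \eqref{uniform} and (a), we can choose the unimodular factor in $b_n$ so that the rows \eqref{AnBn} converge to $(A,B)$ uniformly on $\overline\D$. These rows minimize the functionals $\mathcal J_n$ built from $t_n$ and $\mathsf N_n$. Indeed, if $(\tilde A,\tilde B)$ is close to $(A,B)$ and $(u,-h):=(\tilde A,\tilde B)\mathsf A_n$, then $\wind u=n$, and therefore
\[
\mathcal J_n(\tilde A,\tilde B)=\rho^{-4n}\|f-h/u\|_2^2\ge\rho^{-4n}s_{n,2}^2=\mathcal J_n(A_n,B_n).
\]
By Step~4, the rows arising from two sequences of best approximants are proportional for large $n$. By \eqref{AnBn}, the approximants then coincide. The $t_n$-extremal pairs converge to the same limit, so \eqref{strong-2} holds with $t_n'=t_n$.

Under the hypothesis of (c), the sequence $t_n$ is equidistributed in $[0,1)^{2g}$ by Weyl's theorem. The set $\mathcal U\cap[0,1]^{2g}$ contains finite unions of closed boxes of measure arbitrarily close to $1$. Applying (b) to these sets and using a diagonal argument gives (c).
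\end{proof}

\end{document}
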